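\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hf}{\tfrac12}
\newcommand{\vt}{\vartheta}

\title{\bf Vacuum Energy in Non--Supersymmetric\\ Heterotic--String Vacua\\ without Massless Matter Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basaad, Detraux, Diaz Avalos, Faraggi and Percival showed that tachyon--free heterotic vacua with frozen geometry can have one--loop vacuum energy of either sign. Their models, like the rigid models of Baykara, Tarazi and Vafa, retain many massless scalars. We construct four dimensional non--supersymmetric, tachyon--free heterotic vacua with no massless scalars at all, charged or neutral, other than the dilaton and its axion. They include chiral models with positive and with negative vacuum energy. For the class of lattice models to which they belong, we show that the vacuum energy is an affine function of three numbers obtained by counting short lattice vectors, and we evaluate its coefficients with a bound on the truncation error. The same class contains three generation $SO(10)$ models of both signs, which have charged massless scalars but no neutral ones besides the axio--dilaton.
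\end{abstract}

\tableofcontents

\section{Introduction}

The couplings of a string vacuum are set by the expectation values of its scalar fields. Without supersymmetry, a scalar that is massless at tree level acquires a potential from loops. If it is neutral it may develop a tadpole, and even if it is charged it may become tachyonic. The ten dimensional $SO(16)\times SO(16)$ heterotic--string \cite{O16} has only one massless scalar, the dilaton, and it is natural to ask whether the same economy is possible in four dimensions.

Toroidal compactifications always have further massless scalars, whose one--loop masses must be examined case by case \cite{tori}. Asymmetric constructions remove many of them. Baykara, Tarazi and Vafa \cite{BTV} found tachyon--free models in which the only neutral scalar is the dilaton, together with its axion in four dimensions. They suggested that such rigid strings necessarily have positive vacuum energy and chiral fermions. Their four dimensional model has 354 charged complex massless scalars. Charged massless scalars are also present in the rigid models of Angelantonj, Florakis, Leone and Perugini \cite{AFLP}, and the recent nine dimensional islands \cite{islands} have massless scalars besides the dilaton.

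Basaad et al.\ \cite{BDDFP} calculated the vacuum energy of three generation free fermionic models in which all the geometric moduli are projected out, and found both signs. Their models contain numerous charged massless scalars and three neutral ones, whose role was left open. Detraux, Faraggi and Percival \cite{DFP} have since classified asymmetric Pati--Salam models, including a class without geometric moduli. In each of these works it is the geometric or the neutral scalars that are removed.

In this paper we remove all of them. By a \emph{matter scalar} we mean any scalar other than the dilaton and the dual of $B_{\mu\nu}$. Our results are the following.
\begin{enumerate}
\item There are four dimensional non--supersymmetric, tachyon--free heterotic vacua with no massless matter scalars. They include chiral models with $\Lambda>0$, chiral models with $\Lambda<0$, and a non--chiral model with $\Lambda<0$. Both parts of the suggestion of \cite{BTV} therefore fail even under this much stronger notion of rigidity.
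\item Throughout the class of models considered, the partition function is determined exactly by three combinations of numbers of short lattice vectors.
\item The class contains three generation $SO(10)$ models with no neutral massless matter scalars, again with either sign of $\Lambda$.
\end{enumerate}
We know of no earlier four dimensional non--supersymmetric, tachyon--free heterotic vacuum without massless matter scalars. The models in the first item are not quasi--realistic, since in particular they have no Higgs field.

Section \ref{sec:lat} sets up the formalism, and Section \ref{sec:sc} gives the criterion for the absence of scalars. The partition function and the potential are derived in Sections \ref{sec:Z} and \ref{sec:V}. The models are presented in Section \ref{sec:mod}, and Section \ref{sec:con} concludes. The appendices contain the data needed to check the numerical constants.

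\section{Covariant Lattice Formalism}\label{sec:lat}

We use the light--cone form of the covariant lattice construction \cite{LLS,LSW}, with supersymmetric left--movers. Norm means squared length, and vectors of norm 1 and 2 are called units and roots. The shadow of an integral lattice $\Gamma$ is the coset of $\Gamma^*$ given by
\begin{equation}
\Sh(\Gamma)=\{s:\ s\cdot x\equiv \hf x^2 \bmod 1\ \text{ for all } x\in\Gamma\}.
\end{equation}
If $\Gamma$ is positive definite and unimodular of rank $d$, its shadow vectors have norm $d/4$ mod 2 \cite{CS}.

The input of the construction is an odd unimodular lattice $\Gamma$ of signature $(9,22)$ containing nine orthogonal, purely left--moving vectors $g_a$ of norm 3. These give the internal worldsheet supercurrent, a sum of nine $c=1$ supercurrents \cite{SW}:
\begin{equation}
T_F\propto\sum_{a=1}^9\big(e^{ig_a\cdot X}+e^{-ig_a\cdot X}\big).
\end{equation}
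Let $\lambda$ be the momentum of the bosonised transverse fermions $\psi^\mu$. The sum over spin structures gives a modular invariant heterotic--string with the following spectrum.
\begin{itemize}
\item Bosons have $\lambda\in\Z$ and $(p_L|p_R)\in\Gamma$, with $\lambda^2+p_L^2-p_R^2$ odd.
\item Fermions have $\lambda\in\Z+\hf$ and $(p_L|p_R)\in\Sh(\Gamma)$. These vectors form two cosets of the even sublattice of $\Z\oplus\Gamma$, of which the GSO projection keeps one.
\end{itemize}
The masses are
\begin{equation}\label{mass}
\tfrac14\alpha'M^2=\hf(\lambda^2+p_L^2-1)+N_L=\hf(p_R^2-2)+N_R .
\end{equation}

\paragraph{Left--movers.}
Let $\omega_i$, $i\in\Z_3$, be the weights of the $\mathbf 3$ of $A_2$, so that $\omega_i\cdot\omega_j=\delta_{ij}-\frac13$, and let $w^2=3$. The lattice $K$ is generated by $A_2^4\oplus\Z w$ and
\begin{equation}
g_{ij}=(\omega_i,\omega_j,\omega_{i+j},\omega_{i-j};\,w/3),\qquad i,j\in\Z_3 .
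\end{equation}
These nine vectors have norm 3. Any two agree in exactly one of the first four entries, so they are orthogonal. This is the lattice of the supersymmetric side of $\Z_3$ asymmetric orbifolds, whose supersymmetric models were studied in \cite{Beye}.

The dual $K^*$ consists of the vectors $(z_1,\dots,z_4;Qw/3)$ with $z_j\in A_2^*$ of triality $c_j$ and $Q\equiv\sum c_j$ mod 3. Hence $K^*/K=\Z_3^4/\langle(1,1,1,1)\rangle$. This group has the orthogonal basis $(1,1,-1,-1)$, $(1,-1,1,-1)$, $(1,-1,-1,1)$, whose elements have norm $\frac23$ mod 1. We use it to label the classes by $\mu\in\Z_3^3$, and call the number $k$ of non--zero entries of $\mu$ its \emph{type}. Note that $3p_L^2\equiv Q$ mod 2 on $K^*$, so that $\Sh(K)=K^*+w/2$. A shadow vector $p_L$ is assigned the class of $p_L-w/2$.

\paragraph{Right--movers.}
Let $N$ be a positive definite unimodular lattice of rank 25, with three orthogonal vectors $e_1,e_2,e_3$ of norm 3. The \emph{charge} of a vector is the triple of its products with the $e_i$. We require:
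\begin{itemize}
\item[(C1)] every unit of $N$ has exactly one non--zero charge;
\item[(C2)] no root of $N$ has charge $(\pm1,\pm1,\pm1)$;
\item[(C3)] $\hf(e_1+e_2+e_3)\notin\Sh(N)$.
\end{itemize}
Signs in charges are always independent.

Let $L$ be the sublattice of $N$ orthogonal to the $e_i$. Then $L^*$ and $\Sh(L)$ are the orthogonal projections of $N$ and $\Sh(N)$. The $e_i$ span a primitive sublattice, since otherwise $N$ would contain a unit $\frac13(\pm e_1\pm e_2\pm e_3)$, contrary to (C1). The charge mod 3 therefore identifies $L^*/L$ with $\Z_3^3$, and the standard basis is again orthogonal with norms $\frac23$ mod 1. Shadow vectors are also labelled by their charge mod 3, with $\hf\equiv-1$. We take
\begin{equation}
\Gamma=\{(p_L|p_R)\in K^*\oplus L^*:\ p_L \text{ and } p_R \text{ have the same class}\}.
\end{equation}
This lattice is integral and contains $K\oplus L$, of determinant $27^2$, with index 27. It is therefore unimodular. Its shadow consists of the pairs in $\Sh(K)\times\Sh(L)$ with equal classes.

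\section{Scalar Fields in Lattice Models}\label{sec:sc}

A vector $p_R\in L^*$ of type $k$ has a unique lift to $N$ with charges in $\{0,\pm1\}$, and the lift has norm $p_R^2+k/3$. A vector $p_R\in\Sh(L)$ of type $k$ has $2^{3-k}$ lifts to $\Sh(N)$ with $k$ charges $\pm\hf$ and the others $\pm\frac32$. These have norm $p_R^2+\frac94-\frac{2k}3$, so that $p_R^2\equiv 2k/3$ mod 2. We shall need the following numbers:
\begin{center}
\begin{tabular}{cl}
$\nu$ & units of $N$,\\
$r_k$ & roots of $N$ with $k$ charges $\pm1$ and the others zero,\\
$X$ & vectors of $N$ of norm 3 and charge $(\pm1,\pm1,\pm1)$,\\
$\sigma_k$ & vectors of $\Sh(L)$ of type $k$ and norm $2k/3$.
\end{tabular}
\end{center}
The $\sigma_k$ are read off from the vectors of norm $\frac94$ in $\Sh(N)$.

\paragraph{Bosons.}
The only non--zero vectors of $K^*$ of norm at most 1 are $\pm(\omega_i,0,0,0;w/3)$ and their permutations. They have norm exactly 1, and there are three in each of the eight classes of type 3.

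By \eqref{mass}, a tachyon must then have $\lambda=p_L=0$, with $p_R$ a unit of $L$. This is excluded by (C1). The massless bosons with $\lambda=\pm1$ are the graviton, the dilaton, $B_{\mu\nu}$, and the gauge bosons of a rank 22 group whose $r_0$ roots are those of $L$. The remaining massless bosons have $\lambda=0$, $p_L^2=1$ and $p_R$ of type 3 and norm 2. Hence
\begin{equation}\label{crit}
\text{number of real massless matter scalars}=3X .
\end{equation}
All of these are charged, because $p_R\neq0$.

A massless matter scalar thus requires a vector of norm only 3 that has non--zero product with all three $e_i$. We will forbid it by placing the $e_i$ in different orthogonal summands of $N$.

\paragraph{Fermions.}
A massless fermion has $\lambda=\pm\hf$ and $p_L^2=\frac34$. The solutions in $K^*+w/2$ are $\pm w/2$, of type 0, and one $A_2$ triplet in each class of type 3. By (C3) and primitivity, $0\notin\Sh(L)$. There is therefore no massless gravitino, and every massless fermion has $p_R^2=2$.

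For $p_R$ of type 0, the GSO projection keeps either $\pm(\hf,w/2)$ or $\pm(\hf,-w/2)$. Both helicities occur, so these fermions are vector--like. For $p_R$ of type 3, it keeps three states of the same helicity. There are thus three copies of $\sigma_3/2$ Weyl fermions, no two of which have opposite gauge charges. The spectrum is chiral exactly when $\sigma_3>0$.

\section{Partition Function}\label{sec:Z}

Let $q=e^{2\pi i\tau}$, and weight a vector $p$ by $q^{p^2/2}$. The theta series of $A_2$ and $A_2+\omega_0$ are
\begin{equation}
a=1+6q+6q^3+6q^4+\dots,\qquad c=3q^{1/3}(1+q+2q^2+2q^4+\dots).
\end{equation}
Put $\phi_j=\sum_{Q\equiv j\,(3)}q^{Q^2/6}$. Adding the three triality patterns in a class of type $k$ gives its theta series $\rho_k$:
\begin{equation}
\begin{aligned}
\rho_0&=a^4\phi_0+2c^4\phi_1, & \rho_1&=c^4\phi_0+2a^2c^2\phi_1,\\
\rho_2&=a^2c^2\phi_0+2ac^3\phi_1,\qquad & \rho_3&=ac^3\phi_0+(a^3c+c^4)\phi_1 .
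\end{aligned}
\end{equation}
We split $\vt_3\rho_k/\eta^{12}=\chi_k^++\chi_k^-$ into the parts with exponents in $\frac k3+\Z$ and $\frac k3+\hf+\Z$. They count the left--moving states with $\lambda+Q$ odd and even, respectively.

The fermions are also counted by $\chi_k^+$. For given $p_R$, their vectors $(\lambda,p_L)$ form a set $B+\delta$, where $B$ is the set with $\lambda+Q$ odd in the relevant class and $\delta=(\hf,\pm w/2)$. Reflection in the unit vector $\delta$ shifts each element of $B$ by an odd multiple of $\delta$. Since $B+2\delta=B$, it maps $B$ isometrically onto $B+\delta$.

On the right, let $\Theta_k^{(3)}$ be the theta series of all vectors of type $k$ in $L^*$. Let $\Theta_k^{(4)}$ be the same sum with the sign $(-1)^{3p_R^2}$, and let $\Theta_k^{(2)}$ be the corresponding series of $\Sh(L)$. For any triple $f^{(i)}$ define
\begin{equation}
f^+=\hf\big(f^{(3)}+f^{(4)}\big)-f^{(2)},\qquad f^-=\hf\big(f^{(3)}-f^{(4)}\big).
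\end{equation}
Omitting the overall factor $1/\tau_2$, the partition function is
\begin{equation}\label{Z}
Z=\sum_{m,n}a_{mn}q^m\bar q^n=\frac1{\bar\eta^{24}}\sum_{k=0}^3\sum_\pm\chi_k^\pm\,\bar\Theta_k^\pm .
\end{equation}
In terms of the pairs $U=(\Theta_0+\frac14\Theta_3,\ \frac14\Theta_2)$ and $V=(\Theta_0-\hf\Theta_3,\ -\hf\Theta_1)$,
\begin{equation}\label{UV}
\sum_k\chi_k\bar\Theta_k=\tfrac23(\chi_0+2\chi_3)\bar U_0+4\chi_2\bar U_1+\tfrac13(\chi_0-4\chi_3)\bar V_0-2\chi_1\bar V_1 .
\end{equation}
We now determine $U$ and $V$ by the standard argument that a vector--valued modular form of negative weight is fixed by its polar terms; see for example \cite{Bor}.

\paragraph{Transformation laws.}
Say that a pair $f=(f_0,f_1)$ has weight $j$ and sign $\pm$ if
\begin{equation}\label{S}
f(-1/\tau)=\pm\frac{(-i\tau)^j}{\sqrt3}\,\big(f_0+2f_1,\ f_0-f_1\big)(\tau).
\end{equation}
The pair $v=(a,c)$ has weight 1 and sign $+$. Substitution shows that
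\begin{equation}
\begin{gathered}
u=(a^3+2c^3,\ 3ac^2),\qquad v'=(a^3-4c^3,\ -3a^2c),\\
u'=(a^5-10a^2c^3,\ -5a^3c^2-4c^5)
\end{gathered}
\end{equation}
have weights $3,3,5$ and signs $+,-,-$. The operation $f\mapsto\tilde f=(-2f_1,f_0)$ reverses the sign.

By Poisson resummation, $(\Theta_0,\dots,\Theta_3)$ has weight 11 and its components mix in the same way as $(a^3,6a^2c,12ac^2,8c^3)$. In addition, $S$ exchanges the labels $(2)\leftrightarrow(4)$ and $T$ exchanges $(3)\leftrightarrow(4)$. Up to these exchanges, $U$ has sign $+$ and the $T$--phases of $u$, while $V$ has sign $-$ and the $T$--phases of $v'$.

The labels are permuted in the same way on the triples
\begin{equation}
\begin{gathered}
R^{(i)}=\vt_i^8,\qquad \Phi^{(i)}=\vt_i^8\,(\vt_2^8+\vt_3^8+\vt_4^8-\vt_i^8),\\
\big(P^{(2)},P^{(3)},P^{(4)}\big)=\tfrac13\big(-\vt_3^4-\vt_4^4,\ \vt_4^4-\vt_2^4,\ \vt_3^4+\vt_2^4\big),
\end{gathered}
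\end{equation}
which have weights 4, 8 and 2. Multiplication by $P$ reverses the sign in \eqref{S}. Multiplication by $R$, $\Phi$, $\eta^8$ or the Eisenstein series $E_4$ preserves it. Every term in
\begin{equation}\label{ansatz}
\begin{aligned}
U&=\Phi\,u+\eta^{16}\big(x_1P\,\tilde v+y_1\tilde v'\big),\\
V&=\Phi\,v'+\eta^{8}\big(x_2P\,\tilde u'+x_3R\,\tilde u+y_2E_4\,\tilde u\big)
\end{aligned}
\end{equation}
therefore transforms correctly. We claim that \eqref{ansatz} holds for suitable constants.

\paragraph{Polar terms.}
By Section \ref{sec:sc} and (C1)--(C3), the expansions up to and including order $q$ are
\begin{equation}\label{polar}
\Theta^{(3)}_0=1+r_0q,\quad \Theta_1^{(3)}=\nu q^{1/3}+r_1q^{5/6},\quad \Theta_2^{(3)}=r_2q^{2/3},\quad \Theta_3^{(3)}=Xq .
\end{equation}
The only shadow terms below order $q$ are $\sigma_1q^{1/3}$ in $\Theta_1^{(2)}$ and $\sigma_2q^{2/3}$ in $\Theta_2^{(2)}$.

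We have $\Phi^{(3)}=1+224q+\dots$, $P^{(3)}=\frac13-8q^{1/2}+\dots$, $P^{(2)}=-\frac23+\dots$ and $R^{(3)}=1+16q^{1/2}+\dots$, while $\Phi^{(2)}$ and $R^{(2)}$ are $O(q)$. The two sides of \eqref{ansatz} thus agree below order $q$ when
\begin{equation}\label{x}
x_1=\frac{r_2-\sigma_2}4-27,\qquad x_2+x_3=9-\frac{\nu-\sigma_1}2,\qquad x_2-2x_3=\frac{r_1}{16},
\end{equation}
together with $y_1=\frac23x_1+\frac14\sigma_2$ and $y_2=\frac23x_2-\hf\sigma_1$.

With these values, let $f$ be the difference of the two sides of either equation, divided by $\eta^{24}$. It has weight $-1$ and no polar terms. The function $\tau_2^{-1}\sum_i\big(|f_0^{(i)}|^2+2|f_1^{(i)}|^2\big)$ is modular invariant and bounded on the fundamental domain, hence bounded everywhere. Computing the Fourier coefficients of $f$ at height $\tau_2\to0$ shows that they all vanish. This proves \eqref{ansatz}.

The terms with $y_1,y_2$ do not depend on the label $(i)$, so they drop out of $U^\pm$ and $V^\pm$. We obtain the exact result
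\begin{equation}\label{Zlin}
Z=Z_0+x_1Z_1+x_2Z_2+x_3Z_3 .
\end{equation}
Here the model--independent functions $Z_j$ are found by inserting the corresponding terms of \eqref{ansatz} into \eqref{Z} and \eqref{UV}. Their expansions are listed in Appendix A. In particular, the massless boson--fermion difference is $a_{00}=156-32x_1-300x_2+180x_3$.

Comparing the terms of order $q$ in $U_0^{(3)}$ and $V_0^{(3)}$ with \eqref{polar} also gives two sum rules:
\begin{equation}\label{sum}
r_0+\tfrac14X=26+\tfrac52r_2+2\sigma_2,\qquad r_0-\hf X=r_1+11\nu+16\sigma_1-64 .
\end{equation}

\section{Potential}\label{sec:V}

In the normalisation of \cite{BDDFP}, the one--loop vacuum energy is
\begin{equation}
\Lambda=-\frac{\mathcal M_s^4}{2(2\pi)^4}\,\cI,\qquad \cI=\sum_{m,n}a_{mn}I_{mn},\qquad I_{mn}=\int_{\mathcal F}\frac{d^2\tau}{\tau_2^3}\,q^m\bar q^n ,
\end{equation}
where $\mathcal F$ is the fundamental domain and $\tau_1$ is integrated first. It is finite because there are no level--matched tachyons. By \eqref{Zlin}, $\cI=\cI_0+\sum_jx_j\cI_j$ with four universal constants. Massive and off--shell terms are as large as the massless one, so the truncation must be controlled before a sign can be inferred.

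Put $\ell=m+n$ and $d=|m-n|\in\Z$. Integrating over $\tau_1$, and setting $\tau_2=\sqrt{1-\xi^2}$ for $\tau_2<1$, gives $I_{mn}=e^{-2\pi\ell}J_d(\ell)$ with
\begin{equation}\label{J}
\begin{aligned}
J_0(\ell)&=\int_1^\infty\frac{dt}{t^3}\,e^{-2\pi\ell(t-1)}+\int_0^{1/2}\xi(1-2\xi)H_\ell(\xi)\,d\xi,\\
J_d(\ell)&=-\frac1{\pi d}\int_0^{1/2}\xi\sin(2\pi d\xi)H_\ell(\xi)\,d\xi\qquad(d\geq1),
\end{aligned}
\end{equation}
where $H_\ell(\xi)=(1-\xi^2)^{-2}\exp\big[2\pi\ell(1-\sqrt{1-\xi^2})\big]$. The values we need are given in Appendix B.

We retain the terms with $\ell\le3$ and $d\le2$. Let $q_0=e^{-\pi\sqrt3}$ be the maximum of $|q|$ on $\mathcal F$. Every omitted term obeys
\begin{equation}\label{tail}
|I_{mn}|\le0.0145\,q_0^{\,\ell}.
\end{equation}
For $\ell>3$ this follows from $|q|^\ell\le q_0^{\ell-3}|q|^3$, which gives the constant $q_0^{-3}e^{-6\pi}J_0(3)<0.0145$. For $d\ge3$ we have $\ell>0$, so $\xi H_\ell(\xi)$ is increasing. The second mean value theorem then gives the constant $8/(9\pi^2d^2)<0.011$.

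The sums of $|a_{mn}|q_0^\ell$ over all omitted terms are bounded in Appendix A. The retained contributions and these bounds are:
\begin{center}
\begin{tabular}{crrrr}
\toprule
 & $d=0$ & $d=1$ & $d=2$ & omitted $\sum|a_{mn}|q_0^\ell$\\
\midrule
$\cI_0$ & $-153.05$ & $-262.05$ & $17.81$ & $<1400$\\
$\cI_1$ & $-25.73$ & $-1.77$ & $0.04$ & $<1$\\
$\cI_2$ & $-136.59$ & $16.75$ & $-0.86$ & $<20$\\
$\cI_3$ & $112.59$ & $19.43$ & $-0.90$ & $<20$\\
\bottomrule
\end{tabular}
\end{center}
Using \eqref{tail}, and allowing for the rounding of the $J_d$ to four figures, we find
\begin{equation}\label{master}
\cI=-(397.3\pm21)-(27.46\pm0.04)\,x_1-(120.7\pm0.5)\,x_2+(131.1\pm0.5)\,x_3 .
\end{equation}
The errors include the whole infinite tower of omitted states. Equations \eqref{x} and \eqref{master} give the vacuum energy of every model that satisfies (C1)--(C3).

\section{Analysis of Models}\label{sec:mod}

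We write $\epsilon_1,\dots,\epsilon_h$ for the weights of the fundamental representation of $A_{h-1}$, with $\epsilon_i\cdot\epsilon_j=\delta_{ij}-1/h$, and $f_i$ for the orthonormal vector weights of $D_n$. The Niemeier lattices and their glue codes are taken from chapter 16 of \cite{CS}.

\subsection{Models without Massless Matter Scalars}

\paragraph{Models I, II and III.}
For $h=3,4,5$, let $N_{24}$ be the Niemeier lattice with root system $A_2^{12}$, $A_3^8$, $A_4^6$. After reordering the components and changing their signs, the glue code contains the word
\begin{equation}
(1^6,0^6),\qquad(1^4,2,0^3),\qquad(1^5,0),
\end{equation}
respectively. Let $z=(\epsilon_1,\epsilon_1',\dots)$ be a shortest vector in this class, where the prime marks the second component. In each case $z^2=4$.

Put $\alpha=\epsilon_1-\epsilon_2$ and $\beta=\epsilon_1'-\epsilon_2'$. Project the vectors $x\in N_{24}$ with $x\cdot\alpha\equiv x\cdot\beta$ mod 2 onto the orthogonal complement of $\alpha,\beta$. This gives a unimodular lattice $N_{22}$, and the remaining vectors of $N_{24}$ project onto its shadow \cite{CS}. Adding multiples of $\alpha$ and $\beta$, we may assume that $x\cdot\alpha,\ x\cdot\beta\in\{0,1\}$. No root has both products equal to 1, and we read off that:
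\begin{itemize}
\item $N_{22}$ has no units;
\item its roots are those of $A_{h-3}^2$, inside the first two components, and those of the other components of $N_{24}$;
\item its shortest shadow vectors have norm $\frac32$, and are $\pm t_j$ and $\pm t_j'$, where $t_j=\hf(\epsilon_1+\epsilon_2)-\epsilon_j$ and $3\le j\le h$.
\end{itemize}
The model is defined by
\begin{equation}
N=N_{22}\oplus\Z^3,\qquad e_1=t_3-t_3',\qquad e_2=z-\hf(\alpha+\beta),\qquad e_3=(1,1,1)\in\Z^3 .
\end{equation}
Since $t_i\cdot t_j=\hf+\delta_{ij}$ and $e_2\cdot t_j=e_2\cdot t_j'=\hf$, the $e_i$ are orthogonal and have norm 3.

The vector $e_1$ is orthogonal to all roots outside $A_{h-3}^2$, and $e_2$ is orthogonal to all roots inside it. Hence no vector of $N_{22}$ of norm at most 2 is charged under both. A vector of $N$ with three non--zero charges therefore has norm at least $3+1$, so
\begin{equation}
X=0 .
\end{equation}
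This also proves (C2) and $r_2=0$. The units are those of $\Z^3$, so (C1) holds and $\nu=6$. There are $4(h-3)$ roots charged under $e_1$, and $16$, $20$, $24$ charged under $e_2$, so $r_1=8(h-1)$. Each of these roots has odd product with $e_1+e_2+e_3$, which proves (C3).

The shadow vectors of norm $\frac94$ are $(t;\pm\hf,\pm\hf,\pm\hf)$ with $t=\pm t_j,\pm t_j'$. Four of the $4(h-2)$ vectors $t$ have $e_1$--charge $\pm\frac32$, and two of the eight sign choices have $e_3$--charge $\pm\frac32$. All other charges are $\pm\hf$. Dividing by the number of lifts gives
\begin{equation}
\sigma_1=2,\qquad\sigma_2=4h,\qquad\sigma_3=24(h-3).
\end{equation}
Model I ($h=3$) is non--chiral, while Models II and III have 36 and 72 chiral Weyl fermions. The gauge groups are
\begin{equation}
\begin{aligned}
\text{I}:&\quad SU(3)^7\times SU(2)^4\times U(1)^4,\\
\text{II}:&\quad SU(4)^3\times SU(3)^3\times SU(2)^2\times U(1)^5,\\
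\text{III}:&\quad SU(5)\times SU(4)^3\times SU(3)\times SU(2)^2\times U(1)^5 .
\end{aligned}
\end{equation}
They have $r_0=26+8h$ roots. Both sum rules \eqref{sum} are then satisfied with $X=0$, which is an independent check of the counting.

\paragraph{Model IV.}
Let $D_{12}^+$ be the unimodular lattice generated by $D_{12}$ and $\psi=(\hf,\dots,\hf)$. Take
\begin{equation}
N=D_{12}^+\oplus D_{12}^+\oplus\Z,\quad e_1=(\psi;0;0),\quad e_2=(0;\psi;0),\quad e_3=(0;f_1-f_2;1).
\end{equation}
As $D_{12}^+$ has no units, a vector charged under both $e_1$ and $e_2$ has norm at least 4. Thus $X=0$ and (C2) holds. Condition (C1) holds with $\nu=2$.

The doubly charged roots are $\pm(f_i+f_j)$, with $i\le2<j$, in the second summand. Hence $r_2=40$. The singly charged roots number $r_1=132+92+40=264$, and (C3) follows as before.

There are 1152 shadow vectors $(\pm f_i;\pm f_j;\pm\hf)$ of norm $\frac94$. Of these, 96 have $e_3$--charge $\pm\frac32$, and all other charges are $\pm\hf$. Hence $\sigma_1=0$, $\sigma_2=48$ and $\sigma_3=1056$. The model is chiral, with gauge group $SU(12)\times SU(10)\times U(1)^2$. Its $r_0=222$ roots again satisfy \eqref{sum}.

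\paragraph{Vacuum energy.}
Table \ref{tab} gives the result of inserting these numbers into \eqref{x} and \eqref{master}. The vacuum energy is negative in Models I--III and positive in Model IV.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccc|c|c|rrr}
\toprule
Model & $\nu$ & $r_1$ & $r_2$ & $\sigma_1$ & $\sigma_2$ & $(x_1,x_2,x_3)$ & $3X$ & $a_{00}$ & $\cI$ & $\Lambda/\mathcal M_s^4$\\
\midrule
I & 6 & 16 & 0 & 2 & 12 & $(-30,\,5,\,2)$ & 0 & $-24$ & $85$ & $-0.027$\\
II & 6 & 24 & 0 & 2 & 16 & $(-31,\,31/6,\,11/6)$ & 0 & $-72$ & $71$ & $-0.023$\\
III & 6 & 32 & 0 & 2 & 20 & $(-32,\,16/3,\,5/3)$ & 0 & $-120$ & $56$ & $-0.018$\\
IV & 2 & 264 & 40 & 0 & 48 & $(-29,\,65/6,\,-17/6)$ & 0 & $-2676$ & $-1280$ & $+0.411$\\
\midrule
V & 0 & 0 & 24 & 6 & 12 & $(-24,\,8,\,4)$ & 312 & $-756$ & $-179$ & $+0.058$\\
VI & 0 & 0 & 30 & 0 & 42 & $(-30,\,6,\,3)$ & 996 & $-144$ & $96$ & $-0.031$\\
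\bottomrule
\end{tabular}
\caption{The six models. The column $3X$ counts real massless matter scalars. By \eqref{master}, the error is less than 30 in $\cI$ and less than $0.01$ in $\Lambda/\mathcal M_s^4$, so every sign is determined.}\label{tab}
\end{table}

\subsection{Three Generation Models}

The Niemeier lattice $A_7^2D_5^2$ has glue code generated by $[1,1,1,2]$ and $[1,7,2,1]$, where 2 denotes the vector class of $D_5$. Replace the class $[j]$ of the last $D_5$ by $\frac j2+2\Z\subset\mathbb R$. This changes inner products only by integers, and gives a unimodular lattice $N_{20}$.

The minimal norm in each glue class drops by at most one. Hence the only non--zero vectors of $N_{20}$ of norm below 3 are the roots of $A_7^2D_5$. The shadow is $N_{20}+\kappa$, with $\kappa=(0,0,0,1)$. For the same reason, its only vectors of norm below 3 are $\pm\kappa$.

We use two orthogonal triples of vectors of norm 3, in the classes $[1,7,2,1]$ and $[3,1,0,1]$:
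\begin{equation}
\begin{aligned}
\text{V}:&\quad e_i=(\epsilon_i,\ -\epsilon_i',\ f_i,\ \hf),\\
\text{VI}:&\quad e_i=(\epsilon_i+\epsilon_4+\epsilon_5+\epsilon_6-\epsilon_{i+3},\ \epsilon_i',\ 0,\ \hf).
\end{aligned}
\end{equation}
In $N'=N_{20}\oplus\Z^5$ define
\begin{equation}
\zeta=(\zeta_0;1,1,1,1,1),\qquad \zeta_0=e_1+e_2+e_3+2\kappa+2f_5 ,
\end{equation}
so that $\zeta^2=28$ and $\zeta\cdot e_i=4$. Let $N$ be the Kneser neighbour of $N'$ generated by $\zeta/2$ and the vectors $x\in N'$ with $x\cdot\zeta$ even. It is unimodular and contains the $e_i$. Condition (C3) holds because $\zeta/2$ has norm 7 and product 6 with $e_1+e_2+e_3$.

\paragraph{Roots.}
Each $A_7$ component of a vector in $\zeta_0+2N_{20}$ has odd product with the 15 roots $\epsilon_i-\epsilon_j$, $i\le3<j$. Its norm is therefore at least $\frac{15}8$. The vectors of $\zeta/2+N'$ then have norm at least $\frac14(\frac{15}4+5)>2$.

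It follows that $N$ has no units. Its roots are the $SO(10)$ roots in $\Z^5$, together with the roots of $A_7^2D_5$ that have an even number of non--zero charges. So (C1) and (C2) hold, with $\nu=r_1=0$. Listing these roots gives
\begin{equation}
\begin{aligned}
\text{V}:&\quad SO(10)\times SU(5)^2\times SU(2)^2\times U(1)^7, & (r_0,r_2)&=(84,24),\\
\text{VI}:&\quad SO(10)\times SO(10)\times SU(5)\times SU(2)\times U(1)^7, & (r_0,r_2)&=(102,30).
\end{aligned}
\end{equation}

\paragraph{Generations.}
The shadow of $N$ consists of the vectors $s$ in $\Sh(N')$ or $\Sh(N')+\zeta/2$ for which $s\cdot\zeta$ is odd. Only the first set contains spinors of the $SO(10)$ in $\Z^5$. Its vectors of norm $\frac94$ are $(\pm\kappa;\pm\hf,\dots,\pm\hf)$, and the condition on $s\cdot\zeta$ selects one $\mathbf{16}$ and its CPT conjugate. All their charges are $\pm\hf$, so they are of type 3 and occur three times. Since the fermions of type 0 are vector--like, both models have exactly three net generations.

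\paragraph{Vacuum energy.}
A vector counted by $\sigma_1$ lifts, up to a permutation of the $e_i$, to a shadow vector $s$ of norm $\frac94$ and charge $(\frac32,\frac32,\pm\hf)$. Its last five components have norm at most $\frac23$, so they vanish. Then $y=2s-e_1-e_2$ satisfies
\begin{equation}
y^2=3,\qquad y\cdot e_3=\pm1,\qquad y\equiv e_3+2f_5 \bmod 2N_{20}.
\end{equation}
The four components of $e_3$ are, up to sign, the unique shortest vectors in their classes modulo $2A_7^*$, $2A_7^*$, $2D_5^*$ and $\Z$. So $y$ agrees with $e_3$ up to the signs of its components.

In Model VI this gives $y\cdot e_3=\pm\frac{15}8\pm\frac78\pm\frac14$, which is never $\pm1$. Hence $\sigma_1=0$. In Model V it gives $y\cdot e_3=\pm\frac78\pm\frac78\pm1\pm\frac14$, which forces $y=\pm(e_3-2f_3)$. Both choices satisfy the congruence and give $s\cdot\zeta$ odd, so the three permutations give $\sigma_1=6$.

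The sum rules \eqref{sum} now yield $(\sigma_2,X)=(12,104)$ for Model V and $(42,332)$ for Model VI. As Table \ref{tab} shows, $\Lambda$ is positive in the first and negative in the second. By Section \ref{sec:sc}, neither model has a neutral massless matter scalar.

\section{Discussion and Conclusion}\label{sec:con}

We have constructed tachyon--free, non--supersymmetric heterotic vacua in four dimensions whose massless spectrum consists only of the graviton, the axio--dilaton, gauge bosons and fermions. In Models I--IV every matter scalar has $\alpha'M^2\ge\frac23$, because the smallest positive exponent in the $\chi_k^\pm$ is $\frac16$. The question of tadpoles and one--loop masses for massless matter scalars, which arises for the models of \cite{BTV,AFLP,BDDFP}, does not arise here.

The conclusion of \cite{BDDFP}, that both signs of the vacuum energy occur, thus survives the removal of every massless matter scalar. It also holds for three generation models without neutral matter scalars. In all six examples the massless fermions outnumber the massless bosons, so the four negative values are due to the massive and off--shell terms.

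Several problems remain. The dilaton still has a tadpole, so these are solutions of the classical string equations and not stable de Sitter or anti--de Sitter vacua. We have not studied the infrared dynamics of the gauge groups. We have also not combined three generations and the complete absence of massless matter scalars in one model, and Models V and VI leave $SO(10)$ unbroken, unlike the models of \cite{BDDFP,DFP}. Other choices of the left--moving lattice $K$ are a natural place to look for such a combination.

\appendix
\section{Expansion of the Partition Functions}

Each series is specified by its leading exponent and its coefficients, in integer steps, up to exponent $\frac52$. This covers all the retained terms. The column $T$ bounds the sum of the absolute values of all later terms at $q=q_0$. To check it, write the series as a holomorphic form divided by a power of $\eta$ and replace the coefficients of the numerator by their absolute values. Evaluate this majorant at $q_0$ and subtract its terms up to exponent $\frac52$.

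\begin{center}\small
\begin{tabular}{cclc|cclc}
\toprule
 & lead & coefficients & $T$ & & lead & coefficients & $T$\\
\midrule
$\chi_0^+$ & $0$ & $2,\ 236,\ 4176$ & 0.004 & $\chi_0^-$ & $-1/2$ & $1,\ 36,\ 1086,\ 14152$ & 0.001\\
$\chi_1^+$ & $1/3$ & $18,\ 666,\ 9540$ & 0.002 & $\chi_1^-$ & $5/6$ & $135,\ 2700$ & 0.007\\
$\chi_2^+$ & $2/3$ & $72,\ 1728$ & 0.011 & $\chi_2^-$ & $1/6$ & $9,\ 396,\ 6363$ & 0.003\\
$\chi_3^+$ & $0$ & $3,\ 234,\ 4176$ & 0.004 & $\chi_3^-$ & $1/2$ & $36,\ 1089,\ 14148$ & 0.001\\
\bottomrule
\end{tabular}
\end{center}

Each $Z_j$ is the sum, over its rows below, of a left factor times a series in $\bar q$ that includes $\bar\eta^{-24}$. For $Z_0$ we use \eqref{Z} with $\Theta_k=\Phi\cdot(a^3,6a^2c,12ac^2,8c^3)$. The column $\Omega$ bounds the contribution of the row to the omitted sum $\sum|a_{mn}|q_0^\ell$. It is obtained by multiplying the two series in absolute value at $q_0$, including their remainders $T$, and discarding the retained terms.

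\begin{center}\small
\begin{tabular}{cllllr}
\toprule
 & left factor & lead & coefficients & $T$ & $\Omega$\\
\midrule
$Z_0$ & $\chi_0^+$ & $-1$ & $1,\ -246,\ -41472,\ -2038894$ & 5 & 40\\
 & $\chi_0^-$ & $1/2$ & $4096\,(1,\ 78,\ 2754)$ & 1.5 & 246\\
 & $\chi_1^+$ & $-2/3$ & $18\,(1,\ -251,\ -40210,\ -1839604)$ & 12.5 & 133\\
 & $\chi_1^-$ & $5/6$ & $73728\,(1,\ 73)$ & 40 & 103\\
 & $\chi_2^+$ & $-1/3$ & $108\,(1,\ -256,\ -38923)$ & 100 & 330\\
 & $\chi_2^-$ & $7/6$ & $442368\,(1,\ 68)$ & 33 & 355\\
 & $\chi_3^+$ & $0$ & $216\,(1,\ -261,\ -37611)$ & 29 & 134\\
 & $\chi_3^-$ & $3/2$ & $884736\,(1,\ 63)$ & 10 & 55\\
\midrule
$Z_1$ & $\frac23(\chi_0^++2\chi_3^+)$ & $0$ & $-6\,(1,\ 33,\ 294)$ & 0.001 & 0.1\\
 & $\frac23(\chi_0^-+2\chi_3^-)$ & $1/2$ & $48\,(1,\ 13,\ 96)$ & 0.001 & 0.1\\
 & $4\chi_2^+$ & $-1/3$ & $1,\ 38,\ 452$ & 0.002 & 0.4\\
 & $4\chi_2^-$ & $1/6$ & $-8\,(1,\ 18,\ 154)$ & 0.001 & 0.2\\
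\midrule
$Z_2$ & $\frac13(\chi_0^+-4\chi_3^+)$ & $0$ & $90,\ 7344,\ 223290$ & 0.4 & 3\\
 & $\frac13(\chi_0^--4\chi_3^-)$ & $1/2$ & $-8\,(90,\ 5544,\ 117990)$ & 0.1 & 8\\
 & $-2\chi_1^+$ & $-2/3$ & $1,\ -200,\ -12730,\ -296464$ & 0.1 & 5\\
 & $-2\chi_1^-$ & $-1/6$ & $-8\,(1,\ -220,\ -8268)$ & 0.3 & 3\\
\midrule
$Z_3$ & $\frac13(\chi_0^+-4\chi_3^+)$ & $0$ & $-54\,(1,\ -120,\ -4071)$ & 0.4 & 3\\
 & $\frac13(\chi_0^--4\chi_3^-)$ & $1/2$ & $-864\,(1,\ 52,\ 1095)$ & 0.1 & 8\\
 & $-2\chi_1^+$ & $-2/3$ & $1,\ -56,\ -12010,\ -293872$ & 0.1 & 5\\
 & $-2\chi_1^-$ & $-1/6$ & $16\,(1,\ 116,\ 4164)$ & 0.3 & 3\\
\bottomrule
\end{tabular}
\end{center}

\section{Modular Integrals}

The term--by--term evaluation of the vacuum energy is standard; see for example \cite{Dienes}. The $\xi$--integrals in \eqref{J} follow by expanding $H_\ell$ in powers of $\xi^2$, a series with radius of convergence 1, and integrating each term in closed form. The remaining integral in $J_0$ is an exponential integral, evaluated from its continued fraction. As a check, $J_0(0)=\hf\ln3$. Entries that are not needed are left blank.

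\begin{center}\small
\begin{tabular}{rccc|rccc}
\toprule
$\ell$ & $J_0$ & $J_1$ & $J_2$ & $\ell$ & $J_0$ & $J_1$ & $J_2$\\
\midrule
$-1$ & & $-0.02277$ & & $4/3$ & 0.1630 & $-0.05160$ & 0.02266\\
$-1/3$ & & $-0.02817$ & & $5/3$ & 0.1572 & $-0.05900$ & 0.02769\\
$0$ & 0.5493 & $-0.03152$ & 0.009896 & $2$ & 0.1569 & $-0.06776$ & 0.03381\\
$1/3$ & 0.2717 & $-0.03543$ & & $7/3$ & 0.1609 & $-0.07817$ & 0.04125\\
$2/3$ & 0.2059 & $-0.03998$ & 0.01508 & $8/3$ & 0.1688 & $-0.09057$ & 0.05031\\
$1$ & 0.1770 & $-0.04532$ & 0.01851 & $3$ & 0.1804 & $-0.1054$ & 0.06138\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{O16} L.~Alvarez-Gaum\'e, P.~Ginsparg, G.~Moore and C.~Vafa, Phys.\ Lett.\ B171 (1986) 155; L.~Dixon and J.~Harvey, Nucl.\ Phys.\ B274 (1986) 93.
\bibitem{tori} B.~Fraiman, M.~Gra\~na, H.~Parra de Freitas and S.~Sethi, \emph{Non-supersymmetric heterotic strings on a circle}, arXiv:2307.13745; Y.~Honda, J.~Kaidi, Y.~Koga and Y.~Liu, arXiv:2608.19166; S.~Muller, D.~Robbins and H.~Saleem, arXiv:2610.31750.
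\bibitem{BTV} Z.~K.~Baykara, H.-C.~Tarazi and C.~Vafa, \emph{New non-supersymmetric tachyon-free strings}, arXiv:2406.00185.
\bibitem{AFLP} C.~Angelantonj, I.~Florakis, G.~Leone and D.~Perugini, \emph{Non-supersymmetric non-tachyonic heterotic vacua with reduced rank in various dimensions}, arXiv:2407.09597.
\bibitem{islands} \emph{A new family and islands of 9d non-supersymmetric heterotic strings}, arXiv:2612.08404.
\bibitem{BDDFP} E.~Basaad, L.~A.~Detraux, A.~R.~Diaz Avalos, A.~E.~Faraggi and B.~Percival, \emph{Vacuum energy in non-supersymmetric quasi-realistic heterotic-string vacua with fixed moduli}, arXiv preprint (August 2024).
\bibitem{DFP} L.~A.~Detraux, A.~E.~Faraggi and B.~Percival, \emph{Classification of Pati--Salam asymmetric $\Z_2\times\Z_2$ heterotic string orbifolds}, arXiv:2604.07950.
\bibitem{LLS} W.~Lerche, D.~L\"ust and A.~N.~Schellekens, Nucl.\ Phys.\ B287 (1987) 477.
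\bibitem{LSW} W.~Lerche, A.~N.~Schellekens and N.~P.~Warner, \emph{Lattices and strings}, Phys.\ Rept.\ 177 (1989) 1.
\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer (1999).
\bibitem{SW} G.~Waterson, Phys.\ Lett.\ B171 (1986) 77; A.~N.~Schellekens and N.~P.~Warner, Nucl.\ Phys.\ B308 (1988) 397.
\bibitem{Beye} F.~Beye, \emph{Chiral four-dimensional heterotic covariant lattices}, arXiv:1410.4797; F.~Beye, T.~Kobayashi and S.~Kuwakino, \emph{Three-generation asymmetric orbifold models from heterotic string theory}, arXiv:1311.4687.
\bibitem{Bor} R.~E.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math.\ J.\ 97 (1999) 219.
\bibitem{Dienes} K.~R.~Dienes, \emph{Statistics on the heterotic landscape}, Phys.\ Rev.\ D73 (2006) 106010.
\end{thebibliography}

\end{document}
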